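\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{condition}[proposition]{Condition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[Open Gromov-Witten invariants of homology spheres]{A short construction of the open Gromov-Witten invariants of rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Iacovino's theorem that a null-homologous union of Lagrangian rational homology spheres in a Calabi-Yau three-fold has rational open Gromov-Witten invariants $F_{g,h}$, for every genus $g$ and number $h$ of boundary components.

The invariant is a finite sum of intersection numbers with one four-chain. Its invariance comes down to the fact that, generically, no holomorphic curve passes through a given point of the Lagrangian.
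\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic six-manifold. Let $L\subset M$ be a closed, oriented, spin Lagrangian submanifold, possibly disconnected, whose Maslov class vanishes on $H_2(M,L)$. Holomorphic curves with boundary on $L$ are then virtually isolated, but their number is not an invariant. In a one-parameter family a curve can disappear in two ways: two points of its boundary can come together, or a boundary circle can shrink to a point.

Following an idea of Witten \cite{W}, Iacovino \cite{I1} compensates for this by counting multi-curves, which are collections of curves with some pairs of boundary points joined by edges. Suppose that every component of $L$ is a rational homology sphere, and fix a four-chain $B$ with $\partial B=L$. He obtains a rational number $F_{g,h}(A)$ for each genus $g$, number $h$ of boundary circles and class $A\in H_2(M,L)$. His main theorem states that these numbers are independent of the almost complex structure and of the choices made in the Kuranishi structures. The proof collects the moduli spaces in a system of chains indexed by ribbon graphs and establishes a gluing property up to homotopy. It then contracts the system by a double induction, keeping track of homotopies between homotopies.

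Here we prove the theorem from a formula. Let $\M_k$ be the space of multi-curves with $k$ links, a link being an edge or an interior marked point. Each link evaluates in $X=(L\times L)\sqcup M$. From $B$ and a chain representing the linking number we form a four-chain $T$ in $X$, and we set
$$F_{g,h}(A)=\sum_{k\geq 0}\frac{1}{k!}\,\#\bigl(\M_k\times_{X^k}T^k\bigr).$$
In a one-parameter family the nodal curves cancel against the boundary of $T$. One error term remains, because the diagonal of $L$ does not bound. It counts multi-curves with one end of an edge at a base point $p\in L$. For a generic almost complex structure only constant curves reach $p$. The constant curves near $p$ form a cluster, tied to the rest of the multi-curve by $m\geq1$ edges, and we choose $T$ so that such clusters have virtual dimension $-m-1$. The error term is therefore absent, even in families.

The multi-curves, the chain $B$ and the compatibility required of perturbations all come from \cite{I1}. The closest earlier argument is the sequel \cite{I2}, which puts a propagator on the edges. It still needs the gluing property, and it produces a solution of a master equation up to homotopy. In \cite{I3}, compatibility with forgetful maps gives numbers graded by the Euler characteristic. For disks there are other constructions \cite{F,We,ST,HH2}, and Ekholm and Shende \cite{ES} count curves of all genera in a skein module. Removing a point, representing the linking number by a chain, and discarding configurations at that point by dimension are ideas from the three-manifold invariants of Kontsevich, Kuperberg--Thurston and Lescop \cite{Ko,KT,Le}. What appears to be new is the use of a point missed by the holomorphic curves. It makes both the gluing property and the forgetful maps unnecessary.

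Like \cite{I1}, we take as given the Kuranishi structures on spaces of bordered curves and the general theory of multisections. Besides these, the analysis we quote consists of Gromov compactness, transversality for simple curves and Lazzarini's decomposition theorem. No result of \cite{I1} is used. The definition in \cite{I1} leaves a choice open for graphs with loops, and it needs a normalization when $A=0$. We say below exactly how we settle these two points.

Section two introduces the moduli spaces and states the foundations we quote. Section three constructs $T$. In section four we choose the perturbation near the base points. In section five we prove the theorem for $A\neq0$ and compare our formula with \cite{I1}. Section six treats $A=0$.

\section{Multi-curves}

In this section we set up the moduli spaces and derive their boundary formula. Chains are smooth singular chains with rational coefficients, and identities between them are identities of currents. We write $|c|$ for the union of the simplices of $c$. Fix $g\geq0$, $h\geq1$, $A\in H_2(M,L)$ and a compatible almost complex structure $J$.

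\begin{definition}
A multi-curve is a stable $J$-holomorphic map $u:(C,\partial C)\to(M,L)$ from a compact, nodal, possibly disconnected curve, whose marked points are arranged in an ordered list of \emph{links} and an ordered list of \emph{legs}. A link is either an \emph{edge}, which is an ordered pair of boundary marked points, or a \emph{pin}, which is one interior marked point. A leg is one boundary marked point.

The oriented surface $\Sigma_u$ is obtained from $C$ by smoothing the nodes, attaching a band along each edge and removing a small disk around each pin. A \emph{component} of $u$ is a connected component of $C$.
\end{definition}

Let $\M_k$ be the space of multi-curves of class $A$, with $k$ links and no legs, for which $\Sigma_u$ is connected, has genus $g$ and has $h$ boundary circles. Evaluation at the links maps $\M_k$ to $X^k$, where $X=(L\times L)\sqcup M$.

Consider a component with $b$ boundary and $n$ interior marked points, whose smoothing has Euler characteristic $\chi$. Define its \emph{weight} to be $b+2n-2\chi$. The weight is always at least $-4$, and by stability it is at least $1$ if the component is constant. The total weight of $u\in\M_k$ is $4g+2h-4$. Non-constant components have area bounded below, so their number is bounded. It follows that $\M_k$ is compact and is empty for large $k$. It also follows that the constant components have total weight at most some integer $K$. In particular there are at most $K$ of them.

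We also need the auxiliary space $\N$ of constant multi-curves of weight at most $K$ in which every connected component of $\Sigma_u$ carries a leg.

\subsection{Boundary and orientation}

We quote the following facts, which also underlie \cite{I1}. For disks they are in \cite[Chapters 7 and 8]{FOOO1} and \cite{FOOO3}. In all genera the charts and their boundary strata are in \cite{L}. The coherent identification of the strata, after attaching collars, and the signs are in \cite[Theorems A--C]{HH1}.

\begin{itemize}
\item[(K1)] Each space of connected stable maps has a Kuranishi structure with corners, of virtual dimension $b+2n$ and invariant under relabelling. The evaluation at all marked points is weakly submersive. Spaces of multi-curves carry the product structures. Thus $\dim\M_k=2k$, and the part of $\N$ with $k$ links and $m$ legs has dimension $2k+m$.

\item[(K2)] Normalizing a boundary node turns it into an edge mapped to the diagonal $\Delta\subset L\times L$, or into a pin mapped to $L\subset M$. This identifies the boundaries of $\M_k$ and $\N$ with fiber products, associatively at the corners. The spin structure orients $\M_k$, invariantly under permutations of the links, and
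\begin{equation}\label{boundary}
\partial\M_k=-\M_{k+1}\times_X\delta,\qquad \delta=\tfrac12\Delta+L\in C_3(X).
\end{equation}
The fiber product is taken over the first link.

\item[(K3)] The same holds for the spaces $\widetilde\M_k$ and $\widetilde\N$ parametrized by a path $J_t$, with $t$ included in the evaluation maps and placed first in the orientation. The structures are built by extension from closed sets, so they can be prescribed at $t=0,1$, or on the constant maps into a small ball.
\end{itemize}

The factor $\frac12$ accounts for the two orderings of the branches of a node. Gluing signs depend only on the topological type, and we have absorbed them in the orientations, one link at a time, to give \eqref{boundary} a uniform sign. Note that normalizing a node preserves the weight.

\subsection{Perturbation of the Kuranishi structure}

Write $s$ for the Kuranishi maps. A \emph{perturbation} $\s$ is a choice of multisection on each of our spaces, invariant under relabelling and preserved by the identifications in (K2). As usual, $\s$ is taken sufficiently $C^0$-close to $s$, and charts may be shrunk or thickened finitely many times.

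A \emph{constraint} is a product of smooth simplices, one in $X$ for each link and one in $L$ for each leg. We call $\s$ \emph{transverse} if it is transverse to zero on every stratum of the fiber products with the finitely many constraints under consideration. The construction of multisections in \cite[\S6 and Lemma 17.4]{FO}, \cite[Theorem A1.23]{FOOO1} and \cite{FOOO2} provides the following.

\begin{itemize}
\item[(T)] On a compact Kuranishi space, a multisection given near a closed set and on finitely many transversally meeting subspaces extends to the whole space. The extension lies in a finite-dimensional family which keeps the given data and is regular elsewhere. Regular means that on each corner stratum the total zero set is cut out transversally, and that the evaluation at marked points and boundary nodes is submersive on it. A transverse multisection has no zeros in negative dimension. In dimension zero its zeros have a rational weighted count, which vanishes on the boundary of a compact oriented one-dimensional space.
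\end{itemize}

\begin{lemma}\label{extension}
Let $Y$ be a closed set of multi-curves, invariant under relabelling and under the identifications in {\rm(K2)}. A transverse perturbation given near $Y$ extends to a transverse perturbation. A global perturbation which is transverse near $Y$ becomes transverse after an arbitrarily small change away from $Y$.
\end{lemma}

\begin{proof}
We use induction on the number $k$ of links. On the locus where a given link lies in $\Delta\sqcup L$, the multisection is dictated by the boundary values already chosen with $k-1$ links. These loci meet transversally by (K1). The values agree on the intersection of two of them, since both come from the same corner with $k-2$ links. Extend by (T), keeping the earlier parameters and adding new ones. The final family is regular away from a neighborhood of $Y$, and by Sard's theorem almost every member is transverse. For the second statement, center the family at the given perturbation.
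\end{proof}

For a chain $c$ of dimension $4k$ in $X^k$, let $\langle c\rangle\in\Q$ be the count of the zeros of a transverse perturbation on $\M_k\times_{X^k}c$. For $c$ of dimension $4k-1$, define $\langle c\rangle^\sim$ in the same way from $\widetilde\M_k$. Both counts are graded symmetric in the links and vanish for large $k$. We may therefore regard $c$ as an element of the completed graded symmetric algebra on $C_*(X)$. Put
$$\hat\partial c=\partial c-\delta c .$$

\begin{lemma}\label{stokes}
If $\dim c=4k+1$, then $\langle\hat\partial c\rangle=0$. If $\dim c=4k$, the counts at the ends of a path satisfy $\langle c\rangle_1-\langle c\rangle_0=\langle\hat\partial c\rangle^\sim$.
\end{lemma}

\begin{proof}
Since $\M_k$ and $X$ have even dimension, the boundary of $\M_k\times_{X^k}c$ is $\partial\M_k\times_{X^k}c+\M_k\times_{X^k}\partial c$. By \eqref{boundary} its count is $-\langle\delta c\rangle+\langle\partial c\rangle$, and this is zero by (T). For $\widetilde\M_k$ both signs are reversed, and the ends contribute $\langle c\rangle_1-\langle c\rangle_0$.
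\end{proof}

\section{The linking chain}

From now on we \emph{assume that each component $L_i$ of $L$ is a rational homology sphere, and that $\partial B=L$ for a fixed $B\in C_4(M)$}.

Choose an orientation preserving embedding of the closed unit ball in each $L_i$. Its center $p_i$ is a \emph{base point}. Let $r:L\to[0,1]$ be the Euclidean norm on the balls and $1$ outside them. Let $\rho$ be the union of the segments from the $p_i$ to the points $q_i=(1,0,0)$. Define $\Lambda\subset\bigsqcup_iL_i\times L_i$ by the following condition on $(x,y)$:
\begin{quote}
either $r(x)=r(y)$, or the point with the smaller value of $r$ lies on $\rho$.
\end{quote}

\begin{lemma}\label{propagator}
There is a four-chain $P$ in $\Lambda$ with
$$\partial P=\Delta-\sum_i(p_i\times L_i+L_i\times p_i).$$
Two chains given by the construction below differ by the boundary of a chain in $\Lambda$.
\end{lemma}

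\begin{proof}
We may suppose that $L$ is connected. Let $S$ be the boundary of the ball and let $N=\{r=1\}$. Then $N$, and hence $N\times N$, is rationally acyclic.

Call a chain \emph{level} if it is the sum of a chain in $N\times N$ and of the cone, with vertex $(p,p)$, over a chain in $S\times S$. We call the latter its base. Level chains lie in $\Lambda$. A level cycle whose base bounds in $S\times S$ is the boundary of a level chain. Indeed, the cone over a filling of the base reduces it to a cycle in $N\times N$.

Define $f:L\to\rho$ by $f(y)=r(y)q$. The cycle
$$\Delta-(f,\mathrm{id})_*L-(\mathrm{id},f)_*L$$
is level. Its base $\Delta_S-q\times S-S\times q$ bounds in $S\times S$, so it has a level filling $P_0$. Sliding $f(y)$ down $\rho$ to $p$ sweeps out a chain $R$ in $\Lambda$ with $\partial R=(f,\mathrm{id})_*L-p\times L$. Let $R'$ be its image under the exchange of factors, and take $P=P_0+R+R'$.

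Two choices of $P_0$ differ by a level four-cycle. Its base bounds because $H_3(S\times S)=0$.
\end{proof}

For disjoint knots $\gamma,\gamma'$ in $L_i\setminus\{p_i\}$, the intersection number of $\gamma\times\gamma'$ with $P$ is their linking number, up to a universal sign. Put
$$T=\tfrac12P+B\in C_4(X),\qquad \beta=\tfrac12\sum_i(p_i\times L_i+L_i\times p_i).$$
Then $\partial T=\delta-\beta$, and so
\begin{equation}\label{error}
\hat\partial e^T=-\beta e^T .
\end{equation}

Let $Z$ be the set of multi-curves, in the $\M_k$ and in $\N$, which satisfy the following three conditions:
\begin{itemize}
\item every link lies in $|T|$;
\item every leg lies on $\rho$;
\item some boundary marked point lies at a base point.
\end{itemize}
The same conditions define $Z$ in the Kuranishi charts. Since $|\beta|\subset|T|$, the right side of \eqref{error} only sees multi-curves in $Z$.

We will also use a larger set $Z^+$. It depends on a second chain $T'$ of the same kind and on a five-chain $Q$ in $\Lambda\sqcup M$. In $Z^+$ the links lie in $|T|\cup|T'|$, except that one of them may lie in $|Q|$.

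\section{Splitting property}

In this section we construct perturbations which have no zero on $Z$.

\subsection{Missing the base points}

Call $J$ \emph{good} if no non-constant $J$-holomorphic map from a compact connected Riemann surface, closed or with boundary on $L$, passes through a base point.

\begin{lemma}\label{good}
A generic $J$ is good. Any two good structures are joined by a path of good structures.
\end{lemma}

\begin{proof}
The image of such a map is a finite union of images of simple curves, that is, curves whose injective points are dense. For closed domains this is \cite[Proposition 2.5.1]{MS}. For bordered domains it is Lazzarini's decomposition \cite{La}; see also \cite[\S2]{Pe}. We allow the simple pieces to have any topological type.

Since $\dim L=3$ and the Maslov class vanishes, every simple curve has index zero. On the universal space of simple curves, evaluation at an interior point is a submersion to $M$ \cite[\S3.4]{MS}. Evaluation at a boundary point is a submersion to $L$, as one sees by acting with Hamiltonian diffeomorphisms which preserve $L$. Simple curves through a base point thus form problems of index $2-6$ and $1-3$. Both indices are at most $-2$. By the Sard--Smale theorem there are no solutions for a generic $J$, nor in the interior of a generic path with given ends.
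\end{proof}

From now on $J$ is good. A structure which is not good is first replaced by a good one, and Theorem \ref{main} shows that it does not matter which.

\subsection{Inner parts}

By Gromov compactness there is an $\varepsilon\in(0,1)$ such that the non-constant components of the multi-curves in the $\M_k$ miss $\{r\leq\varepsilon\}$. Choose at least $K+1$ disjoint open intervals $I_j\subset(0,\varepsilon)$. For a path of good structures, make these choices uniformly in $t$.

If one of our multi-curves has several components, each of them has a boundary marked point. Each constant component is then a point of $L$, and we call the value of $r$ there its \emph{radius}.

Let $Y_j$ be the set of multi-curves, in the $\M_k$ and in $\N$, of the form $u=u'\sqcup u''$ with both parts non-empty, where
\begin{itemize}
\item $u'$ consists of constant components of radius at most $\inf I_j$;
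\item $u''$ consists of non-constant components and of constant components of radius at least $\sup I_j$.
\end{itemize}
The set $Y_j$ is closed and invariant in the sense of Lemma \ref{extension}. We cut the edges from $u'$ to $u''$ and regard their inner ends as legs of $u'$. Then the \emph{inner part} $u'$ belongs to $\N$. Near $Y_j$, the Kuranishi structure is the product of those of the two parts.

\begin{condition}\label{split}
A perturbation $\s$ is \emph{split} if, near each $Y_j$,
$$\s(u)=\bigl(\s(u'),\,s(u'')\bigr).$$
That is, the inner part is perturbed as it would be on its own, and the outer part is not perturbed.
\end{condition}

\begin{lemma}\label{avoid}
Let $A\neq0$.
\begin{itemize}
\item[(a)] There is a split perturbation with no zero on $Z^+$, and hence none on $Z$.
\item[(b)] Split perturbations with no zero on $Z$, given at the ends of a path of good structures, extend to a split perturbation of the parametrized spaces with no zero on $Z$.
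\end{itemize}
\end{lemma}

\begin{proof}
We begin with three observations, which hold for $Z^+$ as well as for $Z$.

\emph{On $\N$ the set $Z$ has negative virtual dimension.} Suppose there are $k$ links and $m\geq1$ legs. Each link and each leg is constrained in codimension two. The one which meets a base point is constrained in codimension three. So $Z$ is a union of fiber products with constraints, of dimension at most
$$(2k+m)-2k-2m-1=-m-1\leq-2 .$$
Passing to $Z^+$, or adding the parameter $t$, leaves the dimension at most $-1$.

\emph{If $u\in Z$ is near $Y_j$, then $u'\in Z$.} The marked point at the base point belongs to $u'$. An edge from $u'$ to $u''$ lies in $\Lambda$ and its ends have different values of $r$, so its inner end lies on $\rho$. This argument applies equally to points of the Kuranishi charts.

\emph{On $\M_k$ the set $Z$ is covered by the $Y_j$.} A multi-curve in $Z$ has a component through a base point. This component is constant, of radius $0$. There is also a non-constant component, because $A\neq0$. There are at most $K$ constant components, so some $I_j$ contains no radius.

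Now construct $\s$ on $\N$ by induction on the weight, and treat the $\M_k$ last. At each step the inner parts have already been treated, so Condition \ref{split} prescribes $\s$ near $\bigcup_jY_j$. The prescription respects (K2), since a boundary node lies wholly in one of the two parts.

The prescriptions agree near $Y_i\cap Y_j$. To see this, suppose that $I_i$ lies below $I_j$. Either the two inner parts coincide, or the $j$-th inner part lies in $Y_i$ and is split by induction. In both cases each prescription perturbs only the $i$-th inner part, and in the same way.

By the second observation and induction, the prescribed $\s$ has no zero on $Z$. Extend it by Lemma \ref{extension}, transversally to the constraints which make up $Z$. In case (b), keep also the given values at the ends. The extension has no zero on $Z$, by the first observation for $\N$ and by the third for $\M_k$. In case (a) we argue with $Z^+$ throughout.
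\end{proof}

Call a perturbation of the $\M_k$ \emph{admissible} if it is transverse and is joined to a split perturbation through perturbations with no zero on $Z$. Having no zero on $Z$ is an open condition, so admissible perturbations exist by Lemmas \ref{avoid} and \ref{extension}.

\section{Gromov-Witten invariants}

In this section we \emph{assume that $A\neq0$}. Using an admissible perturbation, define
\begin{equation}\label{formula}
F_{g,h}(A)=\langle e^T\rangle=\sum_{k\geq0}\frac1{k!}\langle T^k\rangle\in\Q .
\end{equation}

\begin{theorem}\label{main}
The rational number $F_{g,h}(A)$ is independent of $J$, of the Kuranishi structures and of the admissible perturbation. It is also independent of the intervals, the chain $P$ and the balls. It depends on $B$ only through its class in $H_4(M,L;\Q)$.
\end{theorem}

\begin{proof}
First keep the balls and $T$ fixed, and take two sets of the other choices. Join $J_0$ to $J_1$ by a path of good structures, and extend the Kuranishi structures by (K3). Suppose for the moment that both ends use the same $K$ and the same intervals, and that these are valid along the path. By Lemma \ref{avoid}(b) and the definition of admissibility, the two perturbations are joined by one with no zero on $Z$. A small change away from the ends makes it transverse. Lemma \ref{stokes} and \eqref{error} give
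\begin{equation}\label{first}
\langle e^T\rangle_1-\langle e^T\rangle_0=-\langle\beta e^T\rangle^\sim .
\end{equation}
The right side counts zeros on $Z$, so it vanishes.

In particular, for fixed $J$, $K$ and intervals, the count is well defined. A perturbation which is split for a family of intervals is split for every subfamily, and likewise when $K$ is lowered. So adding intervals and raising $K$ does not change the count. At each end we may therefore add a common family of intervals, close enough to $0$ and numerous enough for the whole path, and then discard the old intervals. This removes our temporary assumption.

Next change $P$, and change $B$ within its class. By Lemma \ref{propagator} the new chain is $T'=T+\partial Q$, with $Q$ in $\Lambda\sqcup M$. Lemma \ref{avoid}(a) and a small transverse change give a perturbation which is admissible for both chains and has no zero on $Z^+$. Put $T_\lambda=(1-\lambda)T+\lambda T'$. Since $Q$ and $\delta$ have odd dimension,
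$$\hat\partial\bigl(Qe^{T_\lambda}\bigr)=(\partial Q)e^{T_\lambda}+Q\beta e^{T_\lambda}.$$
By Lemma \ref{stokes}, the polynomial $\langle e^{T_\lambda}\rangle$ satisfies
\begin{equation}\label{second}
\frac{d}{d\lambda}\langle e^{T_\lambda}\rangle=\langle(\partial Q)e^{T_\lambda}\rangle=-\langle Q\beta e^{T_\lambda}\rangle .
\end{equation}
The right side counts zeros on $Z^+$, so it vanishes.

Finally, two choices of balls are related by an isotopy of $L$, which extends to a Hamiltonian isotopy of $M$. Transporting all the choices by this isotopy changes neither the count nor the classes of $A$ and $B$. This reduces the last case to the previous ones.
\end{proof}

We now compare \eqref{formula} with \cite{I1}; nothing above depends on this comparison. Evaluating the zeros of a perturbation, with the pins on $B$, gives the system of chains $W=\{W_G\}$ of that paper. Its decorated graphs $G$ index the topological types in the $\M_k$. There $F_{g,h}(A)$ is the coefficient of the edgeless graph in a system $W'$ which is homotopic to $W$ and vanishes on all other graphs.

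The sum \eqref{formula} makes sense for any system of chains. On $W'$ it is exactly this coefficient, and along a homotopy it changes by the right side of \eqref{first}. Hence the two definitions agree whenever that term vanishes, and in particular for every homotopy which avoids $Z$.

Some such rule for the homotopy is needed. If $G$ has one edge, we can add to the homotopy a multiple of the cycle $p_i\times L_i-L_i\times p_i$. This cycle has intersection number $\pm2$ with $\Delta$, so the coefficient can be changed at will. The gluing property of \cite{I1} excludes this when the edge separates $G$, but not when it is a loop. We take the vanishing of the right side of \eqref{first}, starting from an admissible perturbation, as the precise form of the rule. We neither use nor assert the existence of $W'$.

\section{Constant curves}

In this section we \emph{assume that $A=0$ and $2g-2+h>0$}. Here the definition of \cite{I1} does not produce a number. A trivalent graph $G$ of constant disks has the largest possible number of edges, and $W_G$ is a cycle homologous to a product of small diagonals. This class is not zero, so no system homotopic to $W$ vanishes on $G$. We normalize instead by a fixed reference, as is customary in perturbative Chern-Simons theory.

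Only the third observation in the proof of Lemma \ref{avoid} used $A\neq0$. When $A=0$, a multi-curve of $Z$ or $Z^+$ which lies in no $Y_j$ has all its radii below the free interval. It therefore lies in a single small ball $L_i\cap\{r<\varepsilon\}$. Admissible perturbations still exist, since $Z$ has virtual dimension $-1$ on $\M_k$. The right sides of \eqref{first} and \eqref{second} need not vanish, but they count only multi-curves in these small balls.

Fix once and for all a triple $(M^0,L^0,B^0)$ with $L^0$ a connected spin rational homology sphere, and a ball in $L^0$. For example, take $\mathbb{RP}^3\subset\mathbb{CP}^3$; the Maslov class plays no role for constant maps. For each $i$, identify a neighborhood of $p_i$ in $(M,L)$ symplectically with a neighborhood of the base point in $(M^0,L^0)$, matching the coordinates on the balls. Take $\varepsilon$ so small that this neighborhood contains $L_i\cap\{r\leq\varepsilon\}$.

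For each $i$, make a full set of choices for the reference which agrees, near this small ball, with the choices for $(M,L,B)$. This is possible for three reasons:
\begin{itemize}
\item $J$, the Kuranishi structures and the perturbations are all built by extension from closed sets;
\item near $p_i$, the chain $P$ is determined by the base of $P_0$;
\item $B-B^0$ is locally a cycle, hence locally a boundary, so $B^0$ can be changed by a boundary to agree with $B$ there.
\end{itemize}
Let $F^0_i$ be the sum \eqref{formula} for the $i$-th set of choices on the reference, and define
$$F_{g,h}(0)=\langle e^T\rangle-\sum_iF^0_i\in\Q .$$

\begin{proposition}
The conclusions of Theorem \ref{main} hold for $F_{g,h}(0)$.
\end{proposition}

\begin{proof}
Two choices of balls and of germs of identifications are related by a Hamiltonian isotopy preserving $L$. As in the last step of Theorem \ref{main}, we may suppose that they are the same.

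Run the other steps for $(M,L,B)$ and for the copies of the reference together. For the three reasons above, the paths, the perturbations and the chains $Q$ can be chosen to agree near the base points. The zeros counted on the right side of \eqref{first} or \eqref{second} for $(M,L,B)$ then correspond, with their signs and weights, to those counted for the copies. They cancel in the difference.
\end{proof}

\end{document}
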